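# Parallel servers in the nondegenerate slowdown regime: Short proofs of asymptotic optimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atar and Gurvich studied a parallel server system in the many-server regime with nondegenerate slowdown. They showed that a functional of reflected Brownian motion is an asymptotic lower bound on the queue-length cost, and that a tracking policy attains it. We give short, self-contained proofs of both theorems, for the same costs and the same policy. The lower bound follows from pathwise compactness and a supporting line inequality. The analysis of the policy treats customer classes and server pools as vertices of one kind, and reduces to an elementary estimate on excursions of a step function.

## 1. Introduction

A critically loaded service system with arrival rate of order $n$ can obtain its capacity in several ways. In conventional heavy traffic, a fixed number of servers work at rates of order $n$. In the Halfin–Whitt regime [8], order $n$ servers work at fixed rates. In the *nondegenerate slowdown* (NDS) regime, the number of servers and their rates are both of order $\sqrt n$, so that waiting and service times are comparable. See [1] for the history and applications of this regime.

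In conventional heavy traffic, Harrison and López [9] solved the Brownian control problem for the parallel server model under complete resource pooling. Asymptotically optimal policies were found by Bell and Williams [4, 5] and by Mandelbaum and Stolyar [11]. In the NDS regime, Atar and Solomon [3] treated identical servers with interruptible service, and Atar and Gurvich [2] treated heterogeneous pools. The latter paper has two main results: a lower bound valid for all policies, and the optimality of a nonpreemptive tracking policy. We reprove both, as Theorems 2.1 and 5.1, without using any result of [2].

The proof of the lower bound in [2] stops the system when the allocation strays from its nominal value. It combines a perturbed Skorohod inequality before that time with a quantitative estimate on the growth of the queues after it. Here we fix a sample path and a subsequence of bounded cost. Along it, the centered numbers of busy servers tend to zero weakly as functions of time. A supporting line reduces the cost to a linear functional, for which weak convergence is enough. No stopping time or rate of convergence is involved.

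The analysis of the policy in [2] takes three propositions, ten lemmas and the minimum of three stopping times, and it invokes an oscillation inequality and an invariance principle for reflected processes. Three observations shorten it.

1. In terms of the number of services *started* on each activity, classes and pools obey the same balance equation and the same priority rule. One computation therefore controls both queues and idleness.
2. A single inequality for the workload gives both its diffusion limit and the regularity of the tracked queues.
3. The excursion estimate that controls the queues also controls the busy servers, including those on the lowest-priority activity. No precision is lost from one level of the tree to the next.

Several ideas are borrowed. The policy is due to [2]. So are the devices of averaging the constraint $Q\ge0$ over short intervals, stopping when the busy servers leave a small neighborhood of their nominal values, inducting up the tree, and exploiting the flat part of the target function. Mean reversion of the busy servers is used in [2, 3]. The fact that bounded cost forces the nominal fluid allocation is used in [4, 5]. Last-exit arguments for state space collapse go back at least to Reiman [12], and the supporting line argument is the classical proof of weak lower semicontinuity. Related priority rules on trees are analyzed in [13] for many-server systems and in [10] for dynamic matching, where all vertices play the same role from the outset.

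We write $\|x\|$ for the $\ell^1$ norm. For a function of time, $\|x\|_t=\sup_{s\le t}\|x(s)\|$ and $x[s,t]=x(t)-x(s)$. Convergence in law is denoted by $\Rightarrow$.

Section 2 presents the model and the lower bound, Section 3 collects preliminaries, and Section 4 proves the bound. Section 5 treats the tracking policy.

## 2. The model and the lower bound

### 2.1. Model, scaling and assumptions

There is a finite set $\mathcal I$ of customer classes, with $|\mathcal I|=\mathbf I$, and a finite set $\mathcal J$ of server pools. The set $\mathcal E\subset\mathcal I\times\mathcal J$ of *activities* lists the pairs $(i,j)$ such that pool $j$ can serve class $i$. All arrays indexed by $(i,j)$ vanish off $\mathcal E$.

In the $n$th system, class $i$ has arrival rate $\lambda_i^n$, and pool $j$ has $N_j^n$ servers, each of which serves class $i$ at rate $\mu_{ij}^n$. We assume
$$
\lambda_i^n=n\lambda_i+\sqrt n\,(\hat\lambda_i+o(1)),\qquad
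N_j^n\mu_{ij}^n=n\bar\mu_{ij}+\sqrt n\,(\hat\mu_{ij}+o(1)),\qquad
N_j^n/\sqrt n\to\nu_j, \tag{2.1}
$$
where $\lambda_i>0$, $\nu_j>0$, and $\bar\mu_{ij}>0$ on $\mathcal E$.

Arrivals are given by $A_i^n(t)=R_i(\lambda_i^nt)$. Here $R_i$ is a renewal process whose interarrival times are positive, with mean $1$, variance $C_{i,IA}^2\ge0$ and a finite moment of order $r>2$. Let $S_{ij}$, $(i,j)\in\mathcal E$, be unit-rate Poisson processes. The $R_i$, the $S_{ij}$ and the initial state are mutually independent.

Let $X^n,Q^n,B^n,I^n,D^n$ count, respectively, customers present, waiting customers, busy servers, idle servers and completed services. A *policy* $\Pi^n$ is any such collection of processes, right-continuous with left limits and with values in $\mathbb Z_+$, for which
$$
X_i^n=Q_i^n+\sum_jB_{ij}^n,\qquad N_j^n=I_j^n+\sum_iB_{ij}^n, \tag{2.2}
$$
$$
X_i^n(t)=X_i^n(0)+A_i^n(t)-\sum_jD_{ij}^n(t),\qquad
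D_{ij}^n(t)=S_{ij}\Big(\mu_{ij}^n\int_0^tB_{ij}^n(s)\,ds\Big). \tag{2.3}
$$
Policies may preempt, idle and anticipate the future.

Let $\Xi$ be the set of nonnegative arrays $\xi$ with $\sum_i\xi_{ij}\le1$ for all $j$, and put $\bar\mu(\xi)_i=\sum_j\bar\mu_{ij}\xi_{ij}$. The next two assumptions hold throughout.

**Assumption 2.1** (Heavy traffic). The problem of minimizing $\max_j\sum_i\xi_{ij}$ over $\{\xi\in\Xi:\bar\mu(\xi)=\lambda\}$ has a unique solution $\xi^*$, and $\sum_i\xi_{ij}^*=1$ for every $j$.

**Assumption 2.2** (Complete resource pooling). The graph on $\mathcal I\cup\mathcal J$ whose edges are the *basic activities* $\mathcal E_b=\{(i,j):\xi_{ij}^*>0\}$ is connected.

Two standard facts about this linear program are needed to state the theorems. The graph of basic activities is a tree [14]. The convex set $\bar\mu(\Xi)$ has a unique outward unit normal $\theta$ at $\lambda$, and $\theta_i>0$ for all $i$ [11]. In particular,
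$$
\theta'\bar\mu(\xi)\le\theta'\lambda,\qquad \xi\in\Xi. \tag{2.4}
$$
Equality holds in (2.4) if $\xi$ is supported on $\mathcal E_b$ and $\sum_i\xi_{ij}=1$ for all $j$. Indeed, (2.4) then applies to both of $\xi^*\pm\varepsilon(\xi-\xi^*)$ for small $\varepsilon>0$. Also, $\xi^*$ is the only $\xi\in\Xi$ with $\bar\mu(\xi)=\lambda$, since every such $\xi$ is optimal in Assumption 2.1.

### 2.2. The cost and its asymptotic lower bound

Define
$$
\hat Q^n=n^{-1/2}Q^n,\qquad \hat X_i^n=n^{-1/2}\Big(X_i^n-\sum_j\xi_{ij}^*N_j^n\Big),
$$
and assume that $\hat X^n(0)\Rightarrow X_0$, a finite random vector. Fix $u>0$ and a continuous, coordinatewise nondecreasing function $C:\mathbb R_+^{\mathbf I}\to\mathbb R_+$. The cost is $\int_0^uC(\hat Q^n(t))\,dt$. Let
$$
C_*(a)=\inf\{C(q):q\in\mathbb R_+^{\mathbf I},\ \theta'q=a\},\qquad a\ge0 .
$$

**Assumption 2.3.** $C_*$ is convex.

Set
$$
\ell_i=\hat\lambda_i-\sum_j\hat\mu_{ij}\xi_{ij}^*,\qquad
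\sigma_i^2=\lambda_iC_{i,IA}^2+\sum_j\bar\mu_{ij}\xi_{ij}^* .
$$
The Skorohod map, which is $2$-Lipschitz for $\|\cdot\|_u$, is
$$
\Gamma[z](t)=z(t)+\sup_{s\le t}(-z(s))^+=\max\Big\{z(t),\ \sup_{s\le t}z[s,t]\Big\}. \tag{2.5}
$$

**Theorem 2.1** ([2, Theorem 2.1]). *Let Assumptions 2.1–2.3 hold. Any sequence of policies can be realized on one probability space with $X_0$ and a Brownian motion $W$, independent of $X_0$ and having independent coordinates with drifts $\ell_i$ and variances $\sigma_i^2$, so that almost surely*
$$
\liminf_{n\to\infty}\int_0^uC(\hat Q^n(t))\,dt\ \ge\ \int_0^uC_*(Q^*(t))\,dt,
\qquad Q^*=\Gamma[\theta'X_0+\theta'W].
$$

**Remark 2.1.** The hypotheses are those of [2], except that we omit its $O(n^{1/4})$ error bounds on $N_j^n$ and $\mu_{ij}^n$. Of the last condition in (2.1), the proof of Theorem 2.1 uses only $N_j^n=O(\sqrt n)$.

## 3. Preliminaries

### 3.1. Diffusion-scale processes

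The allocation $\xi_{ij}^n=B_{ij}^n/N_j^n$ takes values in $\Xi$. Put
$$
\hat B_{ij}^n=n^{-1/2}N_j^n(\xi_{ij}^n-\xi_{ij}^*),\qquad \hat I^n=n^{-1/2}I^n .
$$
Then $\hat B^n$ is bounded uniformly in $n$, and (2.2) reads
$$
\hat X_i^n=\hat Q_i^n+\sum_j\hat B_{ij}^n,\qquad \hat I_j^n=-\sum_i\hat B_{ij}^n. \tag{3.1}
$$
We center the primitive processes at their first-order rates:
$$
\hat A_i^n(t)=n^{-1/2}\big(A_i^n(t)-n\lambda_it\big),\qquad
\hat S_{ij}^n(t)=n^{-1/2}\big(S_{ij}(N_j^n\mu_{ij}^nt)-n\bar\mu_{ij}t\big).
$$
Let
$$
T^n(t)=\int_0^t\xi^n(s)\,ds,\qquad V_{ij}^n=\hat S_{ij}^n\circ T_{ij}^n,\qquad W_i^n=\hat A_i^n-\sum_jV_{ij}^n .
$$
Each $T_{ij}^n$ is $1$-Lipschitz. With this centering, (2.3) becomes an identity with no remainder term:
$$
\hat X^n(t)=\hat X^n(0)+W^n(t)+\sqrt n\,\big(\lambda t-\bar\mu(T^n(t))\big). \tag{3.2}
$$
Hence the *workload* $w^n=\theta'\hat X^n$ satisfies
$$
w^n=Z^n+G^n,\qquad Z^n=\theta'(\hat X^n(0)+W^n),\qquad
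G^n(t)=\sqrt n\int_0^t\theta'\big(\lambda-\bar\mu(\xi^n(s))\big)\,ds. \tag{3.3}
$$
By (2.4), $G^n$ is nonnegative and nondecreasing. It is constant while all servers are busy on basic activities.

### 3.2. Auxiliary results

Let $\alpha_*=\min\{1/4,\ 1/2-1/r\}$.

**Lemma 3.1.** (i) *The systems can be realized on one probability space with $X_0$ and $W$ as in Theorem 2.1, so that the following holds for almost every sample path. The sequences $\|\hat X^n(0)\|$, $\|\hat A^n\|_u$ and $\|\hat S^n\|_u$ are bounded. Along any subsequence on which $T^n(t)\to\xi^*t$ uniformly on $[0,u]$, we have*
$$
\|Z^n-Z^*\|_u\to0,\qquad Z^*:=\theta'(X_0+W).
$$

(ii) *Let $\beta<\alpha_*$. With probability tending to one, every increment of $\hat A_i^n$ and of $\hat S_{ij}^n$ over a subinterval of $[0,u]$ of length at most $n^{-1/2}$ has absolute value at most $n^{-\beta}$.*

*Proof.* (i) By the functional central limit theorem for renewal processes [6, Section 17],
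$$
(\hat X^n(0),\hat A^n,\hat S^n)\Rightarrow(X_0,W^A,W^S).
$$
Here $W_i^A$ is a Brownian motion with drift $\hat\lambda_i$ and variance $\lambda_iC_{i,IA}^2$, and $W_{ij}^S$ is one with drift $\hat\mu_{ij}$ and variance $\bar\mu_{ij}$. These processes and $X_0$ are mutually independent.

Skorohod's representation theorem makes the convergence almost sure and locally uniform. On an extension of that space, sample each $\Pi^n$ from its regular conditional law given $(\hat X^n(0),\hat A^n,\hat S^n)$. This preserves the law of each system. The assertions then hold with $W_i(t)=W_i^A(t)-\sum_jW_{ij}^S(\xi_{ij}^*t)$.

(ii) Lowering $r$ if necessary, we may assume $2<r<4$ and $\beta<1/2-1/r$. We use the strong approximation for renewal processes [7, Section 2.1]: if the interarrival times of $R$ have mean $1$, variance $\varsigma^2$ and a finite $r$th moment, then $R$ can be coupled with a standard Brownian motion $Y$ so that
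$$
\sup_{t\le T}|R(t)-t-\varsigma Y(t)|=o(T^{1/r})\quad\text{a.s.}
$$
Apply this to $R_i$ and $S_{ij}$. After scaling, the approximation error is $o(n^{1/r-1/2})$. By Lévy's modulus of continuity, the Brownian increments in question are uniformly $O(n^{-1/4}\sqrt{\log n})$ in probability. The drifts contribute $O(n^{-1/2})$. All three terms are $o(n^{-\beta})$. ∎

**Lemma 3.2.** *Let $x$ be a right-continuous step function on $[0,T]$, with $x(0)\le\varepsilon$ and jumps of size at most $\varepsilon$. Suppose that $x[s,t]\le\varepsilon$ whenever $x>\varepsilon$ throughout $[s,t]$. Then $x\le3\varepsilon$.*

*Proof.* If $x(t)>\varepsilon$, let $s$ be the least time such that $x>\varepsilon$ on $[s,t]$. Then $s>0$ and $x(s-)\le\varepsilon$. Thus $x(s)\le2\varepsilon$ and $x(t)\le3\varepsilon$. ∎

## 4. Proof of the lower bound

*Proof of Theorem 2.1.* Fix a sample path as in Lemma 3.1(i). The rest of the argument is deterministic.

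We have $C(q)\ge C_*(\theta'q)$, so we may assume that $C_*$ is not constant. It is nondecreasing, because $C(\rho q)\le C(q)$ for $0\le\rho\le1$. By convexity it therefore grows at least linearly. Pass to a subsequence along which the cost converges to its lower limit, which we may assume finite. Since all $\theta_i>0$, along this subsequence
$$
\sup_n\int_0^u\|\hat Q^n(t)\|\,dt<\infty. \tag{4.1}
$$

*Step 1: The allocation.* By the Arzelà–Ascoli theorem, $T^n$ converges uniformly on $[0,u]$ to some $T$ along a further subsequence. Since $\Xi$ is closed and convex, $T(t)/t\in\Xi$ for $t>0$. Now $\hat X^n(0)$, $W^n$ and $\hat B^n$ are bounded, so (3.1) and (3.2) give
$$
n^{-1/2}\hat Q^n(t)\to\lambda t-\bar\mu(T(t))\quad\text{uniformly on }[0,u].
$$
By (4.1), this continuous limit vanishes. Uniqueness of $\xi^*$ yields $T(t)=\xi^*t$.

It follows that $Z^n\to Z^*$ uniformly, and that the integral of $\hat B^n$ over any subinterval of $[0,u]$ tends to zero. Put $H^n=-\sum_{i,j}\theta_i\hat B_{ij}^n$, so that
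$$
0\le\theta'\hat Q^n=Z^n+G^n+H^n. \tag{4.2}
$$
The $H^n$ are uniformly bounded, and step functions are dense in $L^1$. Therefore
$$
\int_0^ug(t)H^n(t)\,dt\to0\qquad\text{for every }g\in L^1[0,u]. \tag{4.3}
$$

*Step 2: The increasing term.* Let $0\le s<s'\le t\le u$. Since $G^n$ is nondecreasing, (4.2) and (4.3) give
$$
G^n(t)\ \ge\ -\frac1{s'-s}\int_s^{s'}(Z^n+H^n)\ \longrightarrow\ -\frac1{s'-s}\int_s^{s'}Z^* .
$$
As $Z^*$ is continuous and $G^n\ge0$, we obtain
$$
\liminf_nG^n(t)\ \ge\ G^*(t):=\sup_{s\le t}(-Z^*(s))^+,\qquad 0<t\le u. \tag{4.4}
$$

*Step 3: The cost.* Let $g(t)$ be the right derivative of $C_*$ at $Q^*(t)=Z^*(t)+G^*(t)$. Since $C_*$ is convex and nondecreasing, $g$ is measurable, nonnegative and bounded on $[0,u]$. The supporting line at $Q^*(t)$ gives
$$
C(\hat Q^n)\ \ge\ C_*(\theta'\hat Q^n)\ \ge\ C_*(Q^*)+g\,(Z^n-Z^*)+g\,H^n+g\,(G^n-G^*).
$$
Integrate over $[0,u]$. The integrals of the second and third terms tend to zero by Step 1. That of the last term has nonnegative lower limit, by (4.4) and Fatou's lemma applied to $gG^n\ge0$. ∎

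## 5. Asymptotic optimality

### 5.1. The tracking policy

**Assumption 5.1.** There is a locally Lipschitz map $f:\mathbb R_+\to\mathbb R_+^{\mathbf I}$ with $\theta'f(a)=a$ and $C(f(a))=C_*(a)$ for every $a\ge0$.

The policy uses only basic activities, which we now call *edges*. Root the tree at a class $i_0$, and fix any order on the children of each vertex. Let $j_0$ be the last child of $i_0$. Take positive sequences such that
$$
\kappa_n\ge n^{-\alpha}\ \text{ for some }\alpha<\alpha_*\text{ and all large }n,\qquad
\kappa_n/\bar\kappa_n\to0,\qquad\bar\kappa_n\to0. \tag{5.1}
$$
The conditions that [2] places on these sequences, listed there after the statement of its Theorem 5.1, imply (5.1).

The target function of [2] is defined as follows. Let $f^n(x)=0$ for $x\le0$. For $x>0$, let
$$
f_i^n(x)=f_i(x)\Big(1-\frac{\bar\kappa_n}{x}\Big)^++\frac{x\wedge\kappa_n}{\mathbf I\theta_i},\qquad i\ne i_0,
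$$
and determine $f_{i_0}^n$ by $\theta'f^n(x)=x$. Once $\kappa_n\le\bar\kappa_n$, it has three properties.

- **(F1)** For $x\ge0$, we have $\mathbf I\theta_if_i^n(x)\ge x\wedge\kappa_n$ if $i\ne i_0$, and $\mathbf I\theta_{i_0}f_{i_0}^n(x)\ge x\wedge\bar\kappa_n$.
- **(F2)** For $x\le\bar\kappa_n$ and $i\ne i_0$, we have $0\le f_i^n(x)\le\kappa_n/\theta_i$.
- **(F3)** $f^n\to f$ uniformly on $\mathbb R_+$, and the $f^n$ have a common Lipschitz constant on each half-line $(-\infty,M]$.

The second bound in (F1) holds because
$$
\sum_{i\ne i_0}\theta_if_i^n(x)\le(x-\bar\kappa_n)^++(1-1/\mathbf I)(x\wedge\bar\kappa_n).
$$
For (F3), use $0\le\theta_if_i(x)\le x$. For $i\ne i_0$ it gives $|f_i^n-f_i|\le\bar\kappa_n/\theta_i$ and, almost everywhere on $\mathbb R_+$, $|(f_i^n)'|\le|f_i'|+1/\theta_i$. The coordinate $i_0$ follows by linearity. The other assertions are immediate.

Set $\check X^n=f^n(w^n)$ and $\check Q^n=f^n(\theta'\hat Q^n)$. The *tracking policy* is nonpreemptive and consists of two rules, both applied to the state just before the event.

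1. An arriving class-$i$ customer enters service at the first child of $i$ that has an idle server. If there is none, the customer waits.
2. A pool-$j$ server that completes a service takes a customer from the first child $k$ of $j$ with $\hat Q_k^n>\check X_k^n$. If there is none, it takes a waiting customer from the parent of $j$. Failing that, it becomes idle.

Almost surely, no completion coincides with an arrival or with another completion. Simultaneous arrivals belong to different classes and inspect disjoint sets of pools. The rules are therefore unambiguous, and $\hat X^n,\hat Q^n,\hat B^n,\hat I^n$ are step functions with jumps of size $O(n^{-1/2})$.

**Theorem 5.1** ([2, Theorem 5.1]). *Let Assumptions 2.1, 2.2 and 5.1 hold. Suppose that $Q^n(0)=0$, that $B^n(0)$ is supported on $\mathcal E_b$, and that $\|\hat B^n(0)\|\le c_0n^{-1/2}$ for a constant $c_0$. Under the tracking policy,*
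$$
(\hat Q^n-\check Q^n,\ \hat B^n,\ \theta'\hat Q^n)\Rightarrow(0,0,Q^*)
\qquad\text{and}\qquad
\int_0^uC(\hat Q^n(t))\,dt\Rightarrow\int_0^uC_*(Q^*(t))\,dt,
$$
*where $Q^*=\Gamma[\theta'W]$.*

The initial condition in [2] is the case $c_0=0$. Taking $c_0>0$ allows for rounding $\xi_{ij}^*N_j^n$.

We omit the superscript $n$ on processes when no confusion can arise. Define the *surplus* at each vertex by
$$
\Delta_i=\hat Q_i-\check X_i\quad(i\in\mathcal I),\qquad \Delta_j=\hat I_j\quad(j\in\mathcal J).
$$
An *event at* a vertex means an arrival if the vertex is a class, and a service completion if it is a pool. We use three properties of the policy.

- **(P1)** If a vertex has a child with positive surplus, an event at that vertex starts a service on the edge to the first such child.
- **(P2)** While a class $i\ne i_0$ has $\Delta_i\le0$, no service starts on the edge to its parent.
- **(P3)** If pool $j$ is a child of class $i$, then $Q_iI_j=0$ at all times.

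The first two restate the rules. The third holds at time zero, and it persists because each of $Q_i$ and $I_j$ can increase only when the other is zero.

Fix $\beta\in(\alpha,\alpha_*)$, and put $p_n=n^{-\beta}$ and $b_n=\sqrt{\kappa_n\bar\kappa_n}$. In the list
$$
n^{-1/2},\quad p_n,\quad\kappa_n,\quad b_n,\quad\bar\kappa_n,\quad 1, \tag{5.2}
$$
the ratio of each term to the next tends to zero.

For $K\ge1$, let $\Omega_K^n$ be the event that $\sum_i\|\hat A_i\|_u+\sum_{i,j}\|\hat S_{ij}\|_u\le K$ and that the increment bounds of Lemma 3.1(ii) hold. By that lemma,
$$
\lim_{K\to\infty}\liminf_{n\to\infty}\mathbb P(\Omega_K^n)=1. \tag{5.3}
$$
Define
$$
\tau=\inf\{t:\|\hat B(t)\|\ge b_n\ \text{ or }\ w(t)\ge3K\}\wedge u .
$$
All estimates below are made on $\Omega_K^n$, for $n$ beyond a deterministic threshold and for times $0\le s\le t\le\tau$. The letter $c$ denotes a deterministic constant that may depend on $K$ and change from line to line, but does not depend on $n,s,t$. Since jumps are $O(n^{-1/2})$ and $\theta_i\le1$, on $[0,\tau]$ we have
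$$
|w-\theta'\hat Q|\le\|\hat B\|\le2b_n,\qquad -2b_n\le w\le4K. \tag{5.4}
$$

Call a process $x$
$$
\begin{aligned}
\textit{slow}\quad&\text{if}\quad|x[s,t]|\le c\,\big(p_n+b_n\sqrt n\,(t-s)\big),\\
\textit{calm}\quad&\text{if}\quad|x[s,t]|\le c\,\big(\kappa_n+\kappa_n\sqrt n\,(t-s)\big).
\end{aligned}
$$
Each property is preserved by linear combinations and by maps that are Lipschitz uniformly in $n$. Subdividing $[s,t]$ shows that the increments of $\hat A_i$ and $V_{ij}$ are bounded by $p_n(1+\sqrt n\,(t-s))$. These processes, and $Z$, are thus both slow and calm.

**Proposition 5.1.** *For every vertex $v\notin\{i_0,j_0\}$, $\|\Delta_v\|_\tau\le cp_n$. Moreover, $\|\Delta_{i_0}\|_\tau\le cb_n$.*

**Proposition 5.2.** *We have $\|w-\Gamma[Z]\|_\tau\le\bar\kappa_n$, and $\hat Q_i$ is calm for every $i\ne i_0$.*

**Proposition 5.3.** *We have $\|\hat B\|_\tau\le c\kappa_n$.*

These are proved, in this order, in Sections 5.2–5.4.

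*Proof of Theorem 5.1.* On $\Omega_K^n$ we have $\|Z\|_u\le K+o(1)$. Propositions 5.2 and 5.3 give $w(\tau)\le2K+o(1)<3K$ and $\|\hat B(\tau)\|\le c\kappa_n<b_n$. By right continuity, $\tau=u$. The three propositions and (5.3) now show that
$$
\|\hat Q^n-\check X^n\|_u+\|w^n-\Gamma[Z^n]\|_u+\|\hat B^n\|_u\to0\quad\text{in probability}.
$$

Use the coupling of Lemma 3.1(i), in which $X_0=0$. The following limits are uniform on $[0,u]$, in probability. From $\hat B^n\to0$ we get $\xi^n\to\xi^*$, and hence $Z^n\to Z^*$. Consequently $w^n$ and $\theta'\hat Q^n$ converge to $Q^*$. By (F3), $\check X^n$ and $\check Q^n$ converge to $f(Q^*)$, and therefore so does $\hat Q^n$.

Since $u$ is arbitrary, the first assertion follows. The second follows from continuity of $C$ and the identity $C\circ f=C_*$. ∎

### 5.2. Proof of Proposition 5.1

For an edge $e=(i,j)$, let $\lambda_e=\bar\mu_{ij}\xi_{ij}^*>0$ be its nominal flow, and let $\gamma=\min_e\lambda_e$. Let $E_e(t)$ be the number of services started on $e$ during $(0,t]$. Put
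$$
\hat E_e(t)=n^{-1/2}\big(E_e(t)-n\lambda_et\big),\qquad
\hat D_e(t)=n^{-1/2}\big(D_e(t)-n\lambda_et\big).
$$
Set $m_e=n\bar\mu_{ij}/N_j^n$, so that $m_e/\sqrt n$ has a positive finite limit. By (2.3),
$$
\hat D_e(t)=V_e(t)+m_e\int_0^t\hat B_e(s)\,ds,\qquad
\hat E_e=\hat B_e-\hat B_e(0)+\hat D_e. \tag{5.5}
$$
For a pool $j$, set $\hat A_j=\sum_{e\ni j}\hat D_e$. Then at every vertex $v$, class or pool, the number of events in $(0,t]$ is $\sqrt n\,\hat A_v(t)+nt\sum_{e\ni v}\lambda_e$. Counting waiting customers and idle servers gives
$$
\hat Q_i=\hat A_i-\sum_{e\ni i}\hat E_e,\qquad
\hat I_j=\hat I_j(0)+\hat A_j-\sum_{e\ni j}\hat E_e. \tag{5.6}
$$

By (5.4) and (5.5), every $\hat D_e$ is slow. So are all $\hat A_v$, and so is $\hat X_i=\hat X_i(0)+\hat A_i-\sum_{e\ni i}\hat D_e$. By (F3), $\check X$ is slow as well. Hence (5.6) shows that
$$
\Delta_v+\sum_{e\ni v}\hat E_e\quad\text{is slow for every vertex }v. \tag{5.7}
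$$

For $v\ne i_0$, let $e(v)$ be the edge joining $v$ to its parent. List the vertices in postorder, so that each comes after its children and its earlier siblings. The last two are $j_0$ and $i_0$. We prove by induction along this list that
$$
\|\Delta_v\|_\tau\le cp_n\quad\text{and}\quad\hat E_{e(v)}\text{ is slow},\qquad v\notin\{i_0,j_0\}.
$$
Fix such a $v$, with parent $\pi$. By (5.7) and the induction hypothesis for the children of $v$, if it has any,
$$
\Delta_v+\hat E_{e(v)}\quad\text{is slow}. \tag{5.8}
$$

Suppose that $\Delta_v>0$ on $[s,t]$. Let $F$ be the set of edges joining $\pi$ to $v$ and to the earlier siblings of $v$. By (P1), every event at $\pi$ during $(s,t]$ starts a service on an edge of $F$. At least one edge at $\pi$ lies outside $F$: it is $e(\pi)$ if $\pi\ne i_0$, and $e(j_0)$ if $\pi=i_0$. After centering, this gives
$$
\sum_{e\in F}\hat E_e[s,t]\ \ge\ \hat A_\pi[s,t]+\gamma\sqrt n\,(t-s).
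$$
Every process here other than $\hat E_{e(v)}$ is already known to be slow. By (5.8), and since $b_n\to0$,
$$
\Delta_v[s,t]\ \le\ cp_n+(cb_n-\gamma)\sqrt n\,(t-s)\ \le\ cp_n .
$$

Suppose instead that $\Delta_v<0$ on $[s,t]$. Then $v$ is a class, and (P2) gives $\hat E_{e(v)}[s,t]\le-\gamma\sqrt n\,(t-s)$. By (5.8) again, $-\Delta_v[s,t]\le cp_n$.

The initial value and the jumps of $\Delta_v$ are $O(n^{-1/2})$. Lemma 3.2, applied to $\pm\Delta_v$, yields $\|\Delta_v\|_\tau\le cp_n$. In particular $\Delta_v$ is slow, and by (5.8) so is $\hat E_{e(v)}$. This completes the induction.

Finally, $\sum_i\theta_i\Delta_i=\theta'\hat Q-w^+$. Since $\theta'\hat Q\ge0$, (5.4) bounds this in absolute value by $2b_n$. The estimate on $\Delta_{i_0}$ follows. ∎

### 5.3. Proof of Proposition 5.2

Suppose that $w(t)>\bar\kappa_n/2$. By (F1), Proposition 5.1 and (5.2),
$$
\hat Q_i(t)\ge\frac{\kappa_n}{\mathbf I\theta_i}-cp_n>0\quad(i\ne i_0),\qquad
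\hat Q_{i_0}(t)\ge\frac{\bar\kappa_n}{2\mathbf I\theta_{i_0}}-cb_n>0 .
$$
Every pool has a parent class, so by (P3) no server is idle. Thus $G$ is constant on every interval on which $w>\bar\kappa_n/2$.

We claim that
$$
w(s)+Z[s,t]\ \le\ w(t)\ \le\ \max\Big\{w(s)+Z[s,t],\ \ \bar\kappa_n+\sup_{s\le s'\le t}Z[s',t]\Big\}. \tag{5.9}
$$
The left inequality holds because $G$ is nondecreasing. The right one is clear if $w(t)\le\bar\kappa_n/2$. Otherwise, let $s'$ be the least time in $[s,t]$ such that $w>\bar\kappa_n/2$ on $[s',t]$. Then $w(t)=w(s')+Z[s',t]$, and either $s'=s$ or $w(s')\le\bar\kappa_n/2+cn^{-1/2}\le\bar\kappa_n$. This proves (5.9).

Since $w(0)=Z(0)$, the right inequality with $s=0$ gives $w\le\Gamma[Z]+\bar\kappa_n$, by (2.5). The left inequality gives $w(t)\ge Z(t)$ and, by (5.4), $w(t)\ge Z[s,t]-2b_n$ for all $s\le t$. Hence $w\ge\Gamma[Z]-2b_n$, and the first assertion follows.

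Inequality (5.9) also implies
$$
\big|(w\vee\bar\kappa_n)[s,t]\big|\le\sup_{s\le s'\le t}|Z[s',t]| .
$$
Thus $w\vee\bar\kappa_n$ is calm, and by (F3) so is $f_i^n(w\vee\bar\kappa_n)$. For $i\ne i_0$, (F2) and Proposition 5.1 show that $\hat Q_i$ differs from this process by at most $c\kappa_n$. Hence $\hat Q_i$ is calm. ∎

### 5.4. Proof of Proposition 5.3

We prove that $\|\hat B_{e(v)}\|_\tau\le c\kappa_n$ for all $v\ne i_0$, by induction in the same order. By (5.5), this bound on an edge implies that $\hat E$ is calm on that edge. Fix $v$ and write $e=e(v)$.

If $v$ is a pool, (3.1) and the induction hypothesis give
$$
\|\hat B_e+\hat I_v\|_\tau\le c_1\kappa_n . \tag{5.10}
$$
For a pool $v\ne j_0$, Proposition 5.1 then completes the step.

In the remaining cases, either $v$ is a class $i\ne i_0$, or $v=j_0$ and we put $i=i_0$. In both cases, all edges at $i$ other than $e$ have been treated. So $\hat Q_i+\hat E_e$ is calm by (5.6), and then by (5.5)
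$$
\hat Q_i+\hat B_e+m_e\int_0^\cdot\hat B_e\quad\text{is calm}.
$$
If $i\ne i_0$, then $\hat Q_i$ is calm by Proposition 5.2; in this case put $c_1=0$. If $i=i_0$, then $|\hat B_e|>c_1\kappa_n$ forces $I_{j_0}>0$ by (5.10), and hence $\hat Q_i=0$ by (P3). In both cases there is a constant $c_2$ such that
$$
\Big|\hat B_e[s,t]+m_e\int_s^t\hat B_e\Big|\le c_2\kappa_n\big(1+\sqrt n\,(t-s)\big)
\quad\text{whenever }|\hat B_e|>c_1\kappa_n\text{ on }[s,t].
$$

Choose a constant $M\ge\max\{1,c_1,c_2\}$ with $Mm_e\ge c_2\sqrt n$ for all large $n$. Let $x$ be either $\hat B_e$ or $-\hat B_e$. If $x>M\kappa_n$ on $[s,t]$, then
$$
x[s,t]\ \le\ c_2\kappa_n+\kappa_n\,(c_2\sqrt n-Mm_e)(t-s)\ \le\ M\kappa_n .
$$
Lemma 3.2 gives $\|\hat B_e\|_\tau\le3M\kappa_n$, which completes the induction. Since $\hat B$ vanishes on nonbasic activities, the proposition is proved. ∎
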